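\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\cX{{\mathcal X}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}
\title[The Balog-Ruzsa theorem in short intervals]
{A short proof of the Balog-Ruzsa theorem in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$r$-free numbers, M\"obius function, $L_1$ norm, short intervals}

\begin{abstract}
We give a short elementary proof of Sun's theorem that the exponential sum over the $r$-free integers in $(N-H,N+H)$ has $L_1$ norm of order $H^{1/(r+1)}$. The proof works for $H\ge N^{1/2+\varepsilon}$, which contains all of Sun's ranges. In the same range it gives
$$
\int_{\T}\Big|\sum_{|n-N|<H}\mu(n)e(n\alpha)\Big|\,d\alpha\gg H^{\frac16}.
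$$
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $r\ge2$. A positive integer is called $r$-free when the $r$-th power of no prime divides it. The indicator function of these integers is
$$
a_n=\sum_{d^r\mid n}\mu(d).
$$
Write $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$. The study of the $L_1$ norm of $\sum a_ne(n\alpha)$ began with Br\"udern, Granville, Perelli, Vaughan and Wooley \cite{BGPVW}, and its order of magnitude was found by Balog and Ruzsa \cite{BR01}.

\begin{theorem}[Balog-Ruzsa]
For $N\ge2$,
$$
\int_{\T}\Big|\sum_{n\le N}a_ne(n\alpha)\Big|\,d\alpha\asymp N^{\frac1{r+1}}.
$$
\end{theorem}

Sun \cite{Sun} carried this over to the interval $|n-N|<H$. For $r=2$, Sun obtained the lower bound, with its consequence for the M\"obius function, when $H\ge N^{9/17+\varepsilon}$, and the upper bound when $H\ge N^{18/29+\varepsilon}$. For $r\ge3$, both bounds were obtained when $H\ge N^{(r+1)/(2r)+\varepsilon}$. Doyle \cite{Doyle} recently treated other moments and reached exponents slightly below $\frac12$, namely $0.4968\ldots$ for $r=2$. That proof follows Sun's and adds two-dimensional van der Corput estimates.

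Our aim is a simple proof of the following two statements.

\begin{theorem}\label{Mobius}
Let $\varepsilon>0$ and $N^{\frac12+\varepsilon}\le H\le N$. Then
$$
\int_{\T}\Big|\sum_{|n-N|<H}\mu(n)e(n\alpha)\Big|\,d\alpha\gg H^{\frac16}.
$$
\end{theorem}

\begin{theorem}\label{rfree}
Let $r\ge2$, $\varepsilon>0$ and $N^{\frac12+\varepsilon}\le H\le N$. Then
$$
H^{\frac1{r+1}}\ll\int_{\T}\Big|\sum_{|n-N|<H}a_ne(n\alpha)\Big|\,d\alpha\ll H^{\frac1{r+1}}.
$$
\end{theorem}

As usual, $N$ is taken to be large in terms of $r$ and $\varepsilon$, and implied constants depend only on $r$ and $\varepsilon$.

\begin{Rem}
Each of $\frac9{17}$, $\frac{18}{29}$ and $\frac{r+1}{2r}$ exceeds $\frac12$, and summing over $|n-N|\le H$ changes the integrals by at most $2$. So these theorems contain all the results of Sun quoted above. A remark at the end of the paper lowers $\frac12$ to $\frac{r+1}{2r+4}$, which is $\frac38$ for $r=2$, at the cost of quoting one classical estimate.
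\end{Rem}

We keep several ideas of Balog and Ruzsa \cite{BR01}, as presented in \cite{Sun}. These are to smooth with the Fej\'er kernel, to split $a_n$ into a head (small $d$) and a tail (large $d$), to bound the tail in $L_2$, and to count close pairs of fractions $a/d^r$. The simplification comes from three changes.

\begin{enumerate}
\item In the mean square of the tail we group pairs of divisors by their least common multiple. An elementary count then replaces Perron's formula, the mean values of $\zeta(s)$ and of Dirichlet polynomials, and exponent pairs.
\item The earlier lower bound proofs show that the head is pointwise large on a pruned family of arcs. We show instead, from an exact identity, that the \emph{tail} is large on average over the arcs. The tail is small in $L_2$, so the overlaps of the arcs cost only one use of the Cauchy-Schwarz inequality.
\item We write the sharp cutoff as a sum of Fej\'er weights. The upper bound then follows from the same decomposition as the lower bound.
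\end{enumerate}

The identity in (2) rests on Cohen's generalized Ramanujan sum \cite{Cohen}. For squares of primes the idea is in \cite{BR99}, and ordinary Ramanujan sums are used in a similar way in \cite{Vaughan,EJLT,LSW}.

We now fix notation. We write $\|f\|_p$ for the norm in $L_p(\T)$, and put
$$
I_0=(N-H,N+H),\qquad D=H^{\frac1{r+1}},\qquad S(\alpha)=\sum_{n\in I_0}a_ne(n\alpha).
$$
Thus Theorem \ref{rfree} says that $\|S\|_1\asymp D$. For an open real interval $I$ with midpoint $x$ and length $h$, the Fej\'er weight and the smoothed sum are
$$
w_I(t)=\max\Big\{0,\,1-\frac{2|t-x|}{h}\Big\},\qquad
G_I(\alpha)=\sum_nw_I(n)a_ne(n\alpha).
$$
Convolution on $\T$ multiplies Fourier coefficients and satisfies $\|f*g\|_1\le\|f\|_1\|g\|_1$. This gives the following deduction, due to Balog and Ruzsa.

\begin{proof}[Proof that Theorem \ref{rfree} implies Theorem \ref{Mobius}]
Take $r=2$ and let $M(\alpha)=\sum_{n\in I_0}\mu(n)e(n\alpha)$. Then $S=M*M$, so $H^{1/3}\ll\|S\|_1\le\|M\|_1^2$.
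\end{proof}

Section \ref{aux} contains three facts from Fourier analysis, and Section \ref{key} the decomposition into head and tail. The lower and upper bounds are proved in Sections \ref{low} and \ref{upp}.

\section{Auxiliary lemmas}\label{aux}

\begin{lemma}\label{fejer}
For every bounded open interval $I$ and every integer $q\ge1$,
$$
\int_\T\Big|\sum_{q\mid n}w_I(n)e(n\alpha)\Big|\,d\alpha\le1.
$$
\end{lemma}

\begin{proof}
The function $w_I(qt)$ is again a Fej\'er weight, and $\alpha\mapsto q\alpha$ preserves the measure on $\T$. So we may take $q=1$. By Poisson summation the sum is $\sum_{k\in\Z}\widehat w_I(k-\alpha)$, where $\widehat w_I$ is the Fourier transform on $\R$. The integral is therefore at most
\[
\int_\R|\widehat w_I(\theta)|\,d\theta=\int_\R\Big(\frac{\sin\pi\theta}{\pi\theta}\Big)^2d\theta=1.\qedhere
\]
\end{proof}

Let $\cX_d$ be the set of $\xi\in\T$ for which $d$ is the least positive integer with $d^r\xi=0$. These sets are pairwise disjoint.

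\begin{lemma}[Cohen]\label{cohen}
For all positive integers $d$ and $n$,
$$
\sum_{\xi\in\cX_d}e(n\xi)=\sum_{j\mid d,\ j^r\mid n}\mu(d/j)j^r.
$$
In particular, the sum equals $\mu(d)$ when $n$ is $r$-free.
\end{lemma}

\begin{proof}
If $\xi$ has reduced denominator $\prod p^{v_p}$, then $d^r\xi=0$ exactly when $\prod p^{\lceil v_p/r\rceil}$ divides $d$. Hence the group of fractions $a/d^r$ in $\T$ is the union of the $\cX_j$ with $j\mid d$. The sum of $e(n\xi)$ over this group is $d^r$ if $d^r\mid n$, and $0$ otherwise. Now apply M\"obius inversion.
\end{proof}

Put $B=[-\frac1{6H},\frac1{6H}]$.

\begin{lemma}\label{arcs}
For $f\in L_2(\T)$ and $z\ge1$,
$$
\sum_{d\le z}\sum_{\xi\in\cX_d}\int_B|f(\xi+\beta)|\,d\beta\le\|f\|_1+\frac{z^{r+1}}H\|f\|_2.
$$
\end{lemma}

\begin{proof}
Let $\nu(\alpha)$ count the $\xi\in\bigcup_{d\le z}\cX_d$ with $\alpha\in\xi+B$. The left side is $\int_\T|f|\nu$, and $\nu\le1+\sqrt{\nu(\nu-1)}$. By the Cauchy-Schwarz inequality it is enough to show that
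\begin{equation}\label{overlap}
\int_\T\nu(\nu-1)=\sum_{\xi\ne\xi'}\big|(\xi+B)\cap(\xi'+B)\big|\le\frac{z^{2r+2}}{H^2}.
\end{equation}

Fix $d,d'\le z$. On the group of the $(dd')^r$ pairs $(a/d^r,a'/d'^r)$, subtraction is a homomorphism onto a subgroup of $\T$, of order $q$ say. It takes each of its values $b/q$ exactly $(dd')^r/q$ times. At most $2q/(3H)$ nonzero values lie within $1/(3H)$ of $0$. So at most $(dd')^r/H$ pairs of distinct points $\xi\in\cX_d$, $\xi'\in\cX_{d'}$ have arcs that meet. Each contributes at most $1/H$, and summing over $d,d'\le z$ gives \eqref{overlap}.
\end{proof}

\section{The key lemmas}\label{key}

In this section $I\subseteq I_0$ is an open interval of length $h$, and $A(\ell)$ is the number of multiples of $\ell^r$ in $I$. Put
$$
L=(2N)^{\frac1{r+1}}+(2H)^{\frac1r}.
$$
Since $N^{1+2\varepsilon}\le H^2$ and $\frac1r<\frac2{r+1}$, there is an $\eta=\eta(r,\varepsilon)>0$ such that
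\begin{equation}\label{range}
L\log N\ll D^2N^{-3\eta}.
\end{equation}
This is the only place where the exponent $\frac12$ matters. The first lemma uses the exchange of variables familiar from the study of gaps between squarefree numbers.

\begin{lemma}\label{count}
We have
$$
\sum_{\ell\ge1}\Big|A(\ell)-\frac h{\ell^r}\Big|\ll L\log N.
$$
\end{lemma}

\begin{proof}
Each term is at most $1$, which deals with $\ell\le L$. Since $h\le L^r$, we also have $\sum_{\ell>L}h\ell^{-r}\ll L$. It remains to count the pairs $(\ell,m)$ with $\ell>L$ and $\ell^rm\in I$. These have $1\le m\le2N/L^r\le L$. For fixed $m$, the numbers $\ell^rm$ with $\ell>L$ are at least $mL^{r-1}$ apart, so at most $1+L/m$ of them lie in $I$. Summing over $m\le L$ finishes the proof.
\end{proof}

In particular,
\begin{equation}\label{density}
\sum_{n\in I}a_n=\sum_{\ell\ge1}\mu(\ell)A(\ell)=\frac h{\zeta(r)}+O(D^2).
\end{equation}

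\begin{lemma}\label{split}
Let $y\ge1$, and write $G_I=U+V$, where
$$
U(\alpha)=\sum_{k\le y}\mu(k)\sum_{k^r\mid n}w_I(n)e(n\alpha).
$$
Then
$$
\|U\|_1\le y\qquad\text{and}\qquad\|V\|_2\ll(hy^{1-r})^{\frac12}+DN^{-\eta}.
$$
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{fejer}. The $n$-th coefficient of $V$ is $w_I(n)\sum_{d>y,\,d^r\mid n}\mu(d)$, so Parseval's identity gives
$$
\|V\|_2^2\le\sum_{d,d'>y}A([d,d']).
$$
Only values $\ell=[d,d']\le2N$ contribute. By the divisor bound, each arises from at most $\tau(\ell)^2\ll N^\eta$ pairs. Lemma \ref{count} and \eqref{range} now give
$$
\|V\|_2^2\le h\sum_{d,d'>y}\frac1{[d,d']^r}+O(D^2N^{-2\eta}).
$$
Sorting by $g=(d,d')$, we see that the last sum is at most
\[
\sum_{g\ge1}\frac1{g^r}\Big(\sum_{u>y/g}\frac1{u^r}\Big)^2
\ll y^{2-2r}\sum_{g\le y}g^{r-2}+\sum_{g>y}\frac1{g^r}\ll y^{1-r}.\qedhere
\]
\end{proof}

\section{Proof of the lower bound}\label{low}

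Write $w=w_{I_0}$ and $G=G_{I_0}$. Let $\delta\in(0,\frac12]$ be a small constant, to be fixed in terms of $r$ and $\varepsilon$. Implied constants do not depend on $\delta$, and $N$ is large in terms of $\delta$. Put
$$
y=\delta^2D,\qquad z=\delta D,
$$
and split $G=U+V$ as in Lemma \ref{split}. Since $G$ is the convolution of $S$ with $\sum_nw(n)e(n\alpha)$, Lemma \ref{fejer} gives $\|G\|_1\le\|S\|_1$. Hence
\begin{equation}\label{Vnorms}
\|V\|_1\le\|S\|_1+\delta^2D,\qquad\|V\|_2\ll\delta^{1-r}D.
\end{equation}

Let $d\in(y,z]$ be squarefree and let $\beta\in B$. We compare the sums of $G$ and of $U$ over the points $\xi+\beta$ with $\xi\in\cX_d$.

The coefficients of $G$ are supported on $r$-free integers, so Lemma \ref{cohen} gives
\begin{equation}\label{identity}
\sum_{\xi\in\cX_d}G(\xi+\beta)=\mu(d)G(\beta).
\end{equation}
For $n\in I_0$ we have $\operatorname{Re}e((n-N)\beta)\ge\frac12$. By \eqref{density} and $D^2\le H^{2/3}$, it follows that
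\begin{equation}\label{peak}
|G(\beta)|\ge\frac12\sum_nw(n)a_n\ge\frac14\sum_{|n-N|<H/2}a_n\gg H.
\end{equation}

For $U$, Lemma \ref{cohen} gives
$$
\sum_{\xi\in\cX_d}U(\xi+\beta)=\sum_{k\le y}\mu(k)\sum_{j\mid d}\mu(d/j)j^r\sum_{[j,k]^r\mid n}w(n)e(n\beta).
$$
The function $w(t)e(t\beta)$ has total variation $O(1)$. So the innermost sum is $W/[j,k]^r+O(1)$, where $W=\int_\R w(t)e(t\beta)\,dt$. For each $k$, the main terms add up to
$$
\frac{\mu(k)W}{k^r}\sum_{j\mid d}\mu(d/j)(j,k)^r=0.
$$
Indeed, $d$ is squarefree and exceeds $k$, so some prime $p\mid d$ does not divide $k$, and the terms $j$ and $pj$ cancel for each $j\mid d/p$. Only the error terms remain, and so
\begin{equation}\label{head}
\sum_{\xi\in\cX_d}U(\xi+\beta)\ll y\sum_{j\mid d}j^r\ll yz^r=\delta^{r+2}H.
\end{equation}

If $\delta$ is small enough, then \eqref{identity}, \eqref{peak} and \eqref{head} show that $V=G-U$ satisfies
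$$
\sum_{\xi\in\cX_d}|V(\xi+\beta)|\gg H.
$$
Integrate this over $\beta\in B$ and sum over the squarefree $d\in(y,z]$, of which there are $\gg z$. By Lemma \ref{arcs} and \eqref{Vnorms},
$$
\delta D\ll\|V\|_1+\delta^{r+1}\|V\|_2\ll\|S\|_1+\delta^2D.
$$
Fixing $\delta$ sufficiently small, we obtain $\|S\|_1\gg D$. This is the lower bound in Theorem \ref{rfree}.\qed

\section{Proof of the upper bound}\label{upp}

Let $I\subseteq I_0$ be an open interval of length $h\ge1$. Lemma \ref{split} with $y=h^{1/(r+1)}$ gives
\begin{equation}\label{smooth}
\|G_I\|_1\le\|U\|_1+\|V\|_2\ll h^{\frac1{r+1}}+DN^{-\eta}.
\end{equation}

For $j\ge0$ put $\phi_j=\min\{1,2^jw_{I_0}\}$, so that $\phi_0=w_{I_0}$. For $j\ge1$ let $I_j^-$ and $I_j^+$ be the open subintervals of length $2^{1-j}H$ at the two ends of $I_0$. Then
$$
\phi_j-\phi_{j-1}=\tfrac12\big(w_{I_j^-}+w_{I_j^+}\big).
$$
Indeed, both sides vanish outside these two intervals, and on each of them both sides rise linearly from $0$ at the endpoints to $\frac12$ at the midpoint.

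Take $J=\lceil\log_2H\rceil$. Then $\phi_J(n)=1$ for all but at most two integers $n\in I_0$. Summing over $j\le J$, we get
$$
S(\alpha)=G_{I_0}(\alpha)+\frac12\sum_{j=1}^J\big(G_{I_j^-}(\alpha)+G_{I_j^+}(\alpha)\big)+O(1).
$$
All these intervals have length at least $1$, so \eqref{smooth} gives
$$
\|S\|_1\ll\sum_{j=0}^J\big(2^{-\frac j{r+1}}D+DN^{-\eta}\big)\ll D.
$$
This completes the proof of Theorem \ref{rfree}.\qed

\begin{Rem}
Shorter intervals require only a better count in Lemma \ref{count}. Let $\psi(t)=\{t\}-\frac12$. A classical estimate of van der Corput (combine Theorems 2.2 and A.6 of \cite{GK}) states that if $Q\ge1$ and $f\in C^2[Q,2Q]$ is real with $|f''|\asymp\lambda$, then
$$
\sum_{Q<\ell\le2Q}\psi(f(\ell))\ll Q\lambda^{\frac13}+\lambda^{-\frac12}.
$$
Suppose that $H\le N/2$, as we may, and redefine $L=(2N)^{1/(r+2)}+(2H)^{1/r}$. The proof of Lemma \ref{count} still covers everything except the pairs with $\ell>L$ and $m>L$. These lie in $O(\log N)$ ranges $Q<\ell\le2Q$ with $L\le Q\le(2N/L)^{1/r}\le L^{3/2}$. Taking $f(t)=(N\pm H)t^{-r}$ and $\lambda=NQ^{-r-2}$, we find that the number of pairs in one range is at most
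\begin{align*}
\sum_{Q<\ell\le2Q}\Big(\Big\lfloor\frac{N+H}{\ell^r}\Big\rfloor-\Big\lfloor\frac{N-H}{\ell^r}\Big\rfloor\Big)
&\ll\frac H{Q^{r-1}}+\Big(\frac N{Q^{r-1}}\Big)^{\frac13}+Q\Big(\frac{Q^r}N\Big)^{\frac12}\\
&\ll L.
\end{align*}
So Lemma \ref{count} holds with the new $L$, and \eqref{range} then holds for $H\ge N^{\frac{r+1}{2r+4}+\varepsilon}$. With no other change, the proof gives Theorem \ref{rfree} in this range, and Theorem \ref{Mobius} for $H\ge N^{\frac38+\varepsilon}$.
\end{Rem}

\end{document}
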